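\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{A short proof of the least unsharpness principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Ioos--Kazhdan--Polterovich description of unsharpness metrics from the Schwarz inequality and the maximum principle.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\om)$ be a closed symplectic manifold. Call an almost complex structure $J$ \emph{compatible} when the form
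\[
g_J:=\om(\cdot,J\cdot)
\]
is symmetric and positive definite. Ioos, Kazhdan and Polterovich \cite{IKP} discovered that the metrics $g_J$ are singled out by a variational principle for quantizations. This note gives a simpler proof of their theorem.

A Berezin-Toeplitz quantization turns functions $f$ on $M$ into operators $T_\hbar(f)$ in a way that preserves positivity (see Section \ref{sec-bt}). Products are preserved only approximately:
\[
T_\hbar(f)T_\hbar(g)=T_\hbar(fg)+\hbar\,T_\hbar(c(f,g))+\bigo(\hbar^2)\;.
\]
The theorem of \cite{IKP}, stated in Section \ref{sec-main}, says that the symmetric part of $c$ is given by a Riemannian metric, the \emph{unsharpness metric}, which dominates some $g_J$. Its volume is therefore at least the symplectic volume, and the bound is attained exactly by the metrics $g_J$. Conversely, on a quantizable manifold every metric dominating some $g_J$ is an unsharpness metric.

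Our proof rests on three observations. First, expanding a square shows that $c(\bar f,f)\leq 0$ for all \emph{complex} functions $f$, and this one inequality contains the lower bound on the metric (Section \ref{sec-coc}). Second, multiplication by a real function vanishing at a point $x$ is both symmetric and nilpotent with respect to the form defined by $c$ at $x$. It is therefore zero, which means that $c$ involves only first derivatives (Section \ref{sec-order}). Third, to add a non-negative form $\rho$ to an unsharpness metric it suffices to compose $T_\hbar$ with the resolvent of a Laplace-type operator. The only estimate needed for this resolvent is the maximum principle (Section \ref{sec-proofs}). As in \cite{IKP}, the converse starts from the previously known almost-K\"ahler quantization. No other result on quantization is used.

Several of the ideas have a history. The operator inequality behind the first observation is the Kadison--Schwarz inequality \cite{Kad,St}, and its proof by expanding a square is standard in measurement theory (cf.\ \cite{Hol}). The second adapts the argument by which Pawula \cite{Paw} showed that a finite Kramers--Moyal expansion stops at order two. The polar decomposition producing $J$ is classical \cite{MS} and is also used in \cite{IKP}. From \cite{IKP} we take the plan of smearing the almost-K\"ahler quantization by a Markov operator, as well as the device of adding to $\rho$ a positive form of size $\hbar$. The effect of such a substitution on $c$ is computed as in \cite{IKP,IKP2}. The new ingredient in the converse is the choice of the Markov operator. The original proof is the only earlier one we know of, and Section \ref{sec-disc} compares the two.

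\section{Berezin-Toeplitz quantizations}\label{sec-bt}

Throughout, $M$ is connected of dimension $2d$, and $d\mu=\om^d/d!$. We write $C^\infty(M)$ for the real smooth functions, and $\|\cdot\|$ for both the uniform norm and the operator norm. Hamiltonian vector fields and the Poisson bracket are given by $\iota_{X_f}\om=-df$ and $\{f,g\}=-\om(X_f,X_g)$.

Let $H$ be a complex Hilbert space of finite dimension $n$. A \emph{positive operator valued measure} (POVM) is a Borel measure $\Gamma$ on $M$ whose values are non-negative operators on $H$, with $\Gamma(M)=\id$. By the Radon--Nikodym theorem,
\[
d\Gamma(x)=n\,F_x\,d\alpha(x)\;,\qquad \alpha:=\tfrac1n\tr\Gamma\;,\quad F_x\geq 0\;,\quad \tr F_x=1\;.
\]
The \emph{Toeplitz map} and the \emph{Berezin transform} of $\Gamma$ are
\[
T(f):=\int_M f\,d\Gamma\;,\qquad \cB(f)(x):=\tr\big(T(f)F_x\big)\;.
\]
Thus $T(1)=\id$ and $T(\bar f)=T(f)^*$, the map $T$ preserves positivity, and $\|\cB(f)\|\leq\|T(f)\|\leq\|f\|$ for real $f$.

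The symbol $\bigo(\hbar^k)$ denotes a function or an operator whose norm is at most $C\hbar^k$ times the product of the $C^N$-norms of the functions $f,g,\dots$ under consideration. The constants $C$ and $N$ depend neither on $\hbar$ nor on these functions, and may increase from line to line.

\begin{defin}[\cite{IKP}]\label{def-bt}
Let $\Lambda\subset\R_{>0}$ accumulate at $0$. A family of POVMs $\Gamma_\hbar$, $\hbar\in\Lambda$, acting on finite-dimensional spaces $H_\hbar$ is a \emph{Berezin-Toeplitz quantization} if the Toeplitz maps $T_\hbar:C^\infty(M,\C)\to\End(H_\hbar)$ are onto and the following hold for $f,g\in C^\infty(M)$:
\begin{itemize}
\item[(P1)] $\|f\|-\bigo(\hbar)\leq\|T_\hbar(f)\|\leq\|f\|$;
\item[(P2)] $[T_\hbar(f),T_\hbar(g)]=i\hbar\,T_\hbar(\{f,g\})+\bigo(\hbar^2)$;
\item[(P3)] $T_\hbar(f)T_\hbar(g)=T_\hbar(fg)+\hbar\,T_\hbar(c(f,g))+\bigo(\hbar^2)$ for some complex-valued bi-differential operator $c$;
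\item[(P4)] $\tr T_\hbar(f)=(2\pi\hbar)^{-d}\int_M fR_\hbar\,d\mu$ for a smooth function $R_\hbar=1+\bigo(\hbar)$;
\item[(P5)] $\cB_\hbar(f)$ is smooth and $\cB_\hbar(f)=f+\bigo(\hbar)$.
\end{itemize}
\end{defin}

From now on we drop the subscript $\hbar$. We extend $c$, and with it (P3), to complex functions by bilinearity, and put
\[
c_+(f,g):=\tfrac12\big(c(f,g)+c(g,f)\big)\;.
\]
The manifold is \emph{quantizable} if the class $[\om]/2\pi$ is integral. In this case one has the almost-K\"ahler quantization:

\begin{thm}\label{thm-ak}
Let $(M,\om)$ be quantizable and let $J$ be compatible. Then there is a Berezin-Toeplitz quantization with $c_+(f,g)=-\frac12\,g_J(X_f,X_g)$.
\end{thm}

The construction is due to \cite{BMS} for integrable $J$ and to \cite{Gu,BU,MM,C1,ILMM} in general, and $c$ is computed in \cite{C2,I,ILMM}. This result predates \cite{IKP}, where it is quoted in the same form (Theorem 2.7 and Example 3.3 there). Concerning surjectivity, see also Section \ref{subsec-onto}.

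\section{Positivity of the unsharpness cocycle}\label{sec-coc}

Fix a Berezin-Toeplitz quantization. By (P1), applied to real and imaginary parts, a function $u\in C^\infty(M,\C)$ which is independent of $\hbar$ and satisfies $T(u)=\bigo(\hbar)$ must vanish. We may therefore compare terms of order $\hbar$ after expanding products by (P3). Doing this in $T(1)^2=T(1)$, in (P2), and in the associative law for $T(f)T(g)T(h)$ gives
\begin{gather}
c(1,1)=0\;,\qquad c(f,g)-c(g,f)=i\{f,g\}\;,\label{eq-skew}\\
c(fg,h)+c(f,g)\,h=c(f,gh)+f\,c(g,h)\;.\label{eq-cocycle}
\end{gather}
The symmetric part $c_+$ is called the \emph{unsharpness cocycle}.

\begin{lemma}\label{lem-pos}
For every $f\in C^\infty(M,\C)$ the function $c(\bar f,f)$ is real and non-positive.
\end{lemma}

\begin{proof}
Put $A=T(f)$ and $u=c(\bar f,f)$. Multiplying out the integrand and using (P3), we get
\[
\begin{split}
0&\leq n\int_M\big(f(x)\id-A\big)^*F_x\,\big(f(x)\id-A\big)\,d\alpha(x)\\
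&=T(|f|^2)-A^*A=-\hbar\,T(u)+\bigo(\hbar^2)\;.
\end{split}
\]
The anti-Hermitian part of this relation reads $T(\operatorname{Im}u)=\bigo(\hbar)$, so $u$ is real. The Hermitian part gives $T(u)\leq C\hbar\,\id$ for some $C=C(f)$. With $m=\|u\|$ we have $u+m\geq0$, and hence $0\leq T(u+m)\leq(m+C\hbar)\id$. Letting $\hbar\to0$ in (P1) yields $\|u+m\|\leq m$, that is, $u\leq0$.
\end{proof}

By polarization, $c_+$ is real on real functions. It is moreover a tensor:

\begin{thm}\label{thm-order}
The value $c_+(f,g)(x)$ depends only on $df(x)$ and $dg(x)$.
\end{thm}

This is \cite[Theorem 3.2]{IKP}. We deduce it from Lemma \ref{lem-pos} in Section \ref{sec-order}.

\section{Statement of the principle}\label{sec-main}

By Theorem \ref{thm-order}, the formula
\begin{equation}\label{eq-G}
G(X_f,X_g):=-2\,c_+(f,g)
\end{equation}
defines a smooth real symmetric bilinear form $G$ on $TM$.

\begin{thm}[{\cite[Theorem 4.1]{IKP}}]\label{thm-main}
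The following hold on any closed symplectic manifold $(M,\om)$.
\begin{itemize}
\item[\textup{(I)}] The form $G$ of a Berezin-Toeplitz quantization is a Riemannian metric, and
\begin{equation}\label{eq-dec}
G=g_J+\rho
\end{equation}
for some compatible $J$ and some non-negative symmetric form $\rho$.
\item[\textup{(II)}] $\Vol(M,G)\geq\Vol(M,\om)$, and equality holds precisely when $\rho\equiv0$.
\item[\textup{(III)}] If $(M,\om)$ is quantizable, each metric \eqref{eq-dec} is the form $G$ of some Berezin-Toeplitz quantization.
\end{itemize}
\end{thm}

The metric $G$ is the \emph{unsharpness metric}, and (II) is the \emph{least unsharpness principle}. In (III) the smooth form $\rho$ may be degenerate and of varying rank.

\section{Proof of the principle}\label{sec-proofs}

\noindent{\sc Proof of (I):} Given $\xi,\eta\in T_xM$, choose $u,v\in C^\infty(M)$ with $X_u(x)=\xi$ and $X_v(x)=\eta$. For $f=u+iv$, Lemma \ref{lem-pos} and \eqref{eq-skew} give
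\[
0\geq c(\bar f,f)=c(u,u)+c(v,v)-\{u,v\}\;,
\]
which at the point $x$ reads
\begin{equation}\label{eq-key}
G(\xi,\xi)+G(\eta,\eta)\geq2\,\om(\xi,\eta)\;.
\end{equation}
If $\xi\neq0$, take $\eta$ with $\om(\xi,\eta)=1$ and apply \eqref{eq-key} to $\xi$ and $t\eta$. For small $t>0$ we get $G(\xi,\xi)\geq2t-t^2G(\eta,\eta)>0$. So $G$ is a Riemannian metric.

Write $\om=G(A\cdot,\cdot)$. The endomorphism $A$ is invertible and $G$-skew. Hence $P:=(-A^2)^{1/2}$ is smooth, $G$-symmetric, positive and commutes with $A$, and $J:=AP^{-1}$ is $G$-orthogonal with $J^2=-\id$. Since
\[
\om(\xi,J\eta)=G(JP\xi,J\eta)=G(P\xi,\eta)\;,
\]
$J$ is compatible. Taking $\eta=J\xi$ in \eqref{eq-key} gives $G(\xi,\xi)\geq g_J(\xi,\xi)$, so $\rho:=G-g_J$ is non-negative. \qed

\medskip
\noindent{\sc Proof of (II):} For any decomposition \eqref{eq-dec}, let $\lambda_j\geq0$ be the eigenvalues of $\rho$ with respect to $g_J$. The volume form of $g_J$ is $d\mu$, so that of $G$ is $\prod_j(1+\lambda_j)^{1/2}d\mu$. This continuous density is at least $1$, and equals $1$ exactly where $\rho$ vanishes. \qed

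\medskip
\noindent{\sc Proof of (III):} Starting from any Berezin-Toeplitz quantization $T$ with unsharpness metric $G_0$, we construct one with unsharpness metric $G_0+\rho$. This suffices, since Theorem \ref{thm-ak} provides $G_0=g_J$. After discarding the large elements of $\Lambda$, we may assume that $\hbar\leq1$ and $R\geq1/2$.

\medskip
\noindent{\sc Step 1 (The resolvent):} Define a differential operator $L$ by
\[
\int_M(Lf)\,g\,d\mu=\frac14\int_M\rho(X_f,X_g)\,d\mu\;.
\]
In Darboux coordinates $\frac14\rho(X_f,X_g)=\sum a_{jk}\,\partial_jf\,\partial_kg$ with a non-negative symmetric matrix $(a_{jk})$, and $Lf=-\sum\partial_j(a_{jk}\partial_kf)$. Hence $Lf\geq0$ at every maximum point of $f$, and
\begin{equation}\label{eq-leibniz}
L(fg)-f\,Lg-g\,Lf=-\tfrac12\,\rho(X_f,X_g)\;.
\end{equation}
The same recipe applied to the positive definite form $\rho+\hbar G_0$ gives an elliptic operator $D=L+\hbar L_0$, where $L_0$ is independent of $\hbar$. It is symmetric and non-negative in $L^2(d\mu)$. A symmetric elliptic operator with trivial kernel on a closed manifold is a bijection of $C^\infty(M)$ (see e.g.\ \cite[Ch.\,III, \S5]{LM}), so we can set
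\[
K:=(1+\hbar D)^{-1}:C^\infty(M)\to C^\infty(M)\;.
\]
This is again a symmetric bijection. At a maximum point of $u=Kf$ we have $Du\geq0$, and thus $u\leq u+\hbar Du=f$ there. Applying this to $\pm f$ gives
\begin{equation}\label{eq-max}
\min f\leq Kf\leq\max f\;.
\end{equation}
In particular $\|Kf\|\leq\|f\|$. Using the identity $K=1-\hbar KD$ twice, we obtain
\begin{equation}\label{eq-exp}
Kf=f-\hbar Df+\hbar^2KD^2f=f-\hbar Lf+\bigo(\hbar^2)\;,
\end{equation}
because $\|KD^2f\|\leq\|D^2f\|\leq C\|f\|_{C^4}$.

\medskip
\noindent{\sc Step 2 (The new POVM):} By (P4) we have $d\Gamma=(2\pi\hbar)^{-d}E\,d\mu$, where the operator-valued function $E:=RF\geq0$ satisfies
\begin{equation}\label{eq-E}
\tr E=R\;,\qquad\tr\big(T(f)E\big)=R\,\cB(f)\;.
\end{equation}
As $T$ is onto, the second formula and (P5) show that $E$ may be taken smooth. Apply $K$ to its matrix entries and put
\[
d\Gamma':=(2\pi\hbar)^{-d}\,(KE)\,d\mu\;.
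\]
Objects attached to $\Gamma'$ will carry a prime. Since $K$ is symmetric,
\[
T'(f)=T(Kf)\;.
\]
By \eqref{eq-max} we have $\langle(KE)\psi,\psi\rangle=K\langle E\psi,\psi\rangle\geq0$ for all $\psi\in H$, and $T'(1)=\id$. So $\Gamma'$ is a POVM. The map $T'$ is onto because $T$ and $K$ are.

\medskip
\noindent{\sc Step 3 (The axioms):} Since $T$ does not increase norms, \eqref{eq-exp} gives
\[
T'(f)=T(f)-\hbar\,T(Lf)+\bigo(\hbar^2)\;.
\]
Together with $\|T'(f)\|\leq\|f\|$, this proves (P1). Combined with (P3) for $T$, it also gives
\[
\begin{split}
T'(f)T'(g)&=T(fg)+\hbar\,T\big(c(f,g)-f\,Lg-g\,Lf\big)+\bigo(\hbar^2)\\
&=T'(fg)+\hbar\,T'\big(c(f,g)+L(fg)-f\,Lg-g\,Lf\big)+\bigo(\hbar^2)\;.
\end{split}
\]
By \eqref{eq-leibniz}, this is (P3) with
\begin{equation}\label{eq-cprime}
c'(f,g)=c(f,g)-\tfrac12\,\rho(X_f,X_g)\;.
\end{equation}
The added term is symmetric, so (P2) follows from \eqref{eq-skew}.

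Axiom (P4) holds with $R'=\tr(KE)=KR$. This function is smooth, and \eqref{eq-max} shows that $R'\geq1/2$ and $R'=1+\bigo(\hbar)$.

For (P5), formula \eqref{eq-E} for $\Gamma'$ and for $\Gamma$ gives
\[
R'\,\cB'(f)=\tr\big(T(Kf)\,KE\big)=K\big(R\,\cB(Kf)\big)\;,
\]
so $\cB'(f)$ is smooth. Since $\cB$ does not increase norms,
\[
\|\cB(Kf)-f\|\leq\|Kf-f\|+\|\cB(f)-f\|=\bigo(\hbar)\;.
\]
Hence $R\,\cB(Kf)=f+\bigo(\hbar)$. Applying $K$ gives $Kf+\bigo(\hbar)=f+\bigo(\hbar)$, and dividing by $R'$ gives $\cB'(f)=f+\bigo(\hbar)$.

Thus $\Gamma'$ is a Berezin-Toeplitz quantization. By \eqref{eq-G} and \eqref{eq-cprime}, its unsharpness metric is $G_0+\rho$. \qed

\section{The unsharpness cocycle is a tensor}\label{sec-order}

\begin{proof}[Proof of Theorem \ref{thm-order}]
Fix $x\in M$. By Lemma \ref{lem-pos}, the symmetric form $\langle f,g\rangle:=-c_+(f,g)(x)$ on $C^\infty(M)$ is non-negative. Call $f$ \emph{null} if $\langle f,f\rangle=0$. By the Cauchy--Schwarz inequality, null functions are orthogonal to all functions and form a linear space. We must show that $f$ is null whenever $df(x)=0$.

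If $f,g,h$ vanish at $x$, then \eqref{eq-cocycle} for the triples $(f,g,h)$ and $(h,g,f)$ gives $\langle fg,h\rangle=\langle f,gh\rangle$. In particular, for $u,v$ vanishing at $x$ and $k\geq1$,
\[
\langle u^kv,u^kv\rangle=\langle u^{k-1}v,u^{k+1}v\rangle\;.
\]
So $u^kv$ is null as soon as $u^{k+1}v$ is. Since $c$ is bi-differential, $u^kv$ is null for large $k$. Descending to $k=1$, we see that $uv$ is null.

Constants are null by \eqref{eq-skew}, and functions vanishing near $x$ are null because $c$ is local. By Taylor's formula, a function with $df(x)=0$ coincides near $x$ with a constant plus a finite sum of products $uv$ as above. It is therefore null.
\end{proof}

\section{Discussion}\label{sec-disc}

\subsection{Comparison with the original proof}

In \cite{IKP}, Theorem \ref{thm-order} is obtained by a coordinate computation from the theorem that symmetric differential Hochschild cocycles are coboundaries. Section \ref{sec-order} does without that theorem.

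The original proof of (I) passes through the Naimark dilation theorem and a noise inequality for pairs of observables, which is then evaluated on coherent states with the help of (P5). Lemma \ref{lem-pos} replaces these steps. As a by-product, (I) and (II) hold for every family of POVMs satisfying (P1)--(P3), with no need for (P4), (P5) or surjectivity.

For (III), the Markov operator of \cite{IKP} is a truncated anisotropic Gaussian kernel in geodesic normal coordinates, expanded by estimating Gaussian moments. Here the expansion is the identity \eqref{eq-exp}. The ellipticity of $D$ may degenerate as $\hbar\to0$, but this is harmless: it is used only for fixed $\hbar$, and no remainder is ever differentiated. The resolvent is also symmetric and invertible. These two properties yield (P4), (P5) and surjectivity for the new quantization, whose verification is not spelled out in \cite{IKP}.

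\subsection{On surjectivity of the Toeplitz map}\label{subsec-onto}

For non-integrable $J$, surjectivity is not among the main statements of \cite{C1,ILMM}. The reader need not take this clause of Theorem \ref{thm-ak} on trust, as it can always be arranged. Suppose that $d\Gamma=(2\pi\hbar)^{-d}E\,d\mu$ satisfies (P1)--(P5) with $E$ smooth and $\hbar\leq1$. Take a basis $A_j$ of the traceless Hermitian operators and equally many $L^2$-orthonormal functions $\varphi_j\in C^\infty(M)$ of mean zero. For small $\delta>0$,
\[
E_1:=\frac{(2\pi\hbar)^d}{\Vol(M,\om)}\Big(\id+\delta\sum_j\varphi_jA_j\Big)
\]
is the density of a POVM whose Toeplitz map $T_1$ sends the complex span $V$ of $1$ and the $\varphi_j$ isomorphically onto $\End(H)$. In fixed bases, the determinant of $(1-\epsilon)T+\epsilon T_1$ on $V$ is a non-zero polynomial in $\epsilon$, so this map is onto for some $\epsilon\in(0,\hbar^2)$. Both $E$ and $E_1$ are non-negative with trace $1+\bigo(\hbar)$. By \eqref{eq-E}, replacing $E$ with $(1-\epsilon)E+\epsilon E_1$ therefore changes $T(f)$, $R$ and $R\,\cB(f)$ by $\bigo(\hbar^2)$. For small $\hbar$ this preserves (P1)--(P5) and the operator $c$.

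\end{document}
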